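\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\bM{\mathbb{M}}
\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cC{\mathcal{C}}
\def\Tr{\mathrm{Tr}\,}
\def\Im{\mathrm{Im}\,}
\def\artanh{\mathrm{artanh}\,}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\baselineskip=16pt
\allowdisplaybreaks

\centerline{\LARGE Exact maxima of certain matrix entropy}
\medskip
\centerline{\LARGE and commutator functions}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For any unitary matrix $V$ we determine the maximum of the entropy difference
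$S(A+VBV^*)-S(A+B)$ over positive semidefinite $A,B$ with prescribed traces. It depends on
$V$ only through the shortest arc containing the spectrum, and it is attained by matrices of
rank one. Two problems on the generation of entanglement are thereby solved. We find the
exact value of Bravyi's maximal mixing rate $\|[B,\log(A+B)]\|_1$ for every mixing
probability; it is strictly below the conjectured bound, the binary entropy. We also find the
entangling capacity, with ancillas of unrestricted dimension, of every bipartite unitary of
operator Schmidt rank two, and in particular of every two-qubit controlled gate. The proof
combines Epstein's method of Pick functions with a monotone rearrangement along the cut.

\bigskip\noindent
{\it 2020 Mathematics Subject Classification:} 15A45, 47A63, 81P17, 81P42

\bigskip\noindent
{\it Key words and phrases:} von Neumann entropy, Pick function, commutator, small
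incremental mixing, entangling capacity, controlled unitary
\end{abstract}

\section*{Introduction}

This paper asks how large the following quantities can be:
\begin{itemize}
\item[(i)] $S(A+VBV^*)-S(A+B)$,
\item[(ii)] $\|[B,\log(A+B)]\|_1$,
\item[(iii)] $E(U\psi)-E(\psi)$.
\end{itemize}
In (i) and (ii), $S(X):=-\Tr X\log X$, the matrices $A,B$ are positive semidefinite with
$\Tr A=p$ and $\Tr B=1-p$, the matrix $V$ is unitary, and $\|\cdot\|_1$ is the trace norm. In
(iii), $U$ is a unitary on a bipartite system, $\psi$ is a pure state of that system together
with local ancillas, and $E$ is the entanglement entropy. The difficulty common to the three
problems is that no bound on the size of the matrices, or of the ancillas, is given in
advance.

The quantity (ii), called the mixing rate, is the infinitesimal form of (i). Bravyi \cite{Br}
introduced it to control the speed at which a Hamiltonian creates entanglement. His
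{\it small incremental mixing} conjecture bounds it by the binary entropy
$h(p):=-p\log p-(1-p)\log(1-p)$; see also \cite{AK}. Lieb and Vershynina \cite{LV} obtained
the bound $4\sqrt{p(1-p)}$. Van Acoleyen, Mari\"en and Verstraete \cite{VMV} were the first
to reach the right order $p\log(1/p)$ for small $p$, which gave the stability of area laws
(see also \cite{MAVV}), and Audenaert \cite{Au} proved the bound $2h(p)$. The exact maximum is
known at $p=1/2$, where it amounts to the entangling rate of the Ising interaction found by
Childs, Leung, Verstraete and Vidal \cite{CLVV}. We know of no other $p\in(0,1)$ for which it
has been determined.

The supremum of (iii) is the asymptotic number of ebits that one use of $U$ can generate, as
was shown by Bennett, Harrow, Leung and Smolin \cite{BHLS} (see also \cite{LHL}). They point
out that ancillas of unbounded dimension stand in the way of computing it. It is known for
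gates such as CNOT and SWAP, which attain a dimensional upper bound. For a general
controlled-phase gate on two qubits, the work we know of treats product inputs \cite{KC,CY},
numerical optimization with small ancillas \cite{LHL}, and the limit of small phase
\cite{CLVV}.

We determine the maxima of (i) and (ii) completely, and that of (iii) for all unitaries of
operator Schmidt rank two. The method resembles that of Hiai's paper \cite{Hi}, where two devices
are combined to prove concavity theorems. One is Epstein's method \cite{Ep}: a trace function
is continued along a complex line to a Pick function, and its Nevanlinna representation is
read off. The other is to take the spectral projection that is optimal for one matrix and use
it as a trial projection for another. In our setting the first device turns the entropy into
an integral, along the cut, of minima over projections. This is a form of Frenkel's formula
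\cite{Fr}, which was applied to continuity bounds in \cite{BLT}. The second device then compares the
integrands for $(A,B)$ and $(A,VBV^*)$. The new point, which makes the comparison exact, is
that the trial projection is taken from a {\it different} point of the cut and is rotated
only part of the way. The two points are matched by a monotone rearrangement of two explicit
measures.

Section 1 contains the integral expression and its evaluation on pairs of rank one. The
problem (i) is solved in Section 2, and (ii) and (iii) are deduced from it in Sections 3 and
4. In Section 5 we turn to general Hamiltonians, whose maximal entangling rate we determine up
to an additive constant.

\section{Integral expression by Epstein's method}

We write $\bM_n$ for the $n\times n$ complex matrices, $\bM_n^+$ for the positive
semidefinite ones, and $\|\cdot\|$ for the operator norm. Logarithms are natural. For
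$A,B\in\bM_n^+$ and $x>0$ put
\begin{align}
F(A,B)&:=S(A)+S(B)-S(A+B),\nonumber\\
m_{A,B}(x)&:=\min_P\,\{\Tr A(I-P)+x\,\Tr BP\}=\Tr A-\Tr(A-xB)_+,\label{F-1.1}
\end{align}
where $P$ runs over all orthogonal projections. The minimum is attained at the spectral
projection $P_x$ of $A-xB$ for the positive eigenvalues. Clearly
\begin{equation}\label{F-1.2}
0\le m_{A,B}(x)\le\min\{\Tr A,\,x\Tr B\}.
\end{equation}

The next proposition is equivalent to a special case of Frenkel's formula \cite{Fr} (see also
\cite{HT,CL}). We derive it from Nevanlinna's theorem in the following form (see, e.g.,
\cite[Chapter II]{Do}): if $f$ is holomorphic in the upper half-plane and $\Im f$ is
non-negative and bounded, then for some $c\in\bR$,
\begin{equation}\label{F-1.3}
f(z)=c+{1\over\pi}\int_{-\infty}^\infty\biggl({1\over t-z}-{t\over1+t^2}\biggr)
\Im f(t+i0)\,dt.
\end{equation}

\begin{prop}\label{P-1.1}
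For all $A,B\in\bM_n^+$,
\begin{equation}\label{F-1.4}
F(A,B)=\int_0^\infty{m_{A,B}(x)\over x(1+x)}\,dx.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{F-1.2} and dominated convergence we may assume that $A,B>0$. Put $m:=m_{A,B}$ and
$b:=\Tr B$. If a matrix $X$ has $\Im X>0$, then $\Im(X+uI)^{-1}<0$ for $u\ge0$, and so
$$
\log X=\int_0^\infty\bigl((1+u)^{-1}I-(X+uI)^{-1}\bigr)\,du
$$
has positive imaginary part. In the same way $\log X-i\pi I=\log(-X)$ has negative imaginary
part. Therefore
$$
f(z):=\Tr B\log(A+zB),\qquad\Im z>0,
$$
is a Pick function with $0\le\Im f\le\pi b$. It extends analytically across $(0,\infty)$ and
is real there.

For all but finitely many $x>0$ the matrix $A-xB$ is invertible. For such $x$, the branch of
the logarithm cut along the negative imaginary axis is holomorphic near the spectrum of
$A-xB$, and hence
$$
\lim_{\eps\searrow0}\log(A-xB+i\eps B)=\log|A-xB|+i\pi(I-P_x).
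$$
For the same $x$, differentiating \eqref{F-1.1} gives $m'(x)=\Tr BP_x$. Thus
$\Im f(-x+i0)=\pi(b-m'(x))$, where $m'(x)=0$ for large $x$. Applying \eqref{F-1.3} to $f(z)$
and to $b\log z$, we obtain
$$
f(z)-b\log z=c+\int_0^\infty{m'(x)\over x+z}\,dx,\qquad z>0,
$$
and letting $z\to\infty$ shows that $c=\Tr B\log B$. Consequently
$$
{d\over dz}F(A,zB)=\Tr B\log(A+zB)-\Tr B\log(zB)=\int_0^\infty{m'(x)\over x+z}\,dx.
$$
Since $F(A,0)=0$, integration over $0<z<1$ yields
$F(A,B)=\int_0^\infty m'(x)\log(1+x^{-1})\,dx$. An integration by parts gives \eqref{F-1.4},
the boundary terms vanishing by \eqref{F-1.2}.
\end{proof}

From now on $0<p<1$ and $q:=1-p$. The scalar case of \eqref{F-1.4} is
\begin{equation}\label{F-1.5}
\int_0^\infty{\min\{p,qx\}\over x(1+x)}\,dx=h(p).
\end{equation}
Hence $0\le F(A,B)\le h(p)$ whenever $\Tr A=p$ and $\Tr B=q$.

The extremal pairs will be $A=p\,uu^*$ and $B=q\,vv^*$ with unit vectors $u,v$. Write
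$|\<u,v\>|=\sin\theta$ with $0\le\theta\le\pi/2$. For such a pair $F(A,B)$ and $m_{A,B}$
depend only on $p$ and $\theta$, and we denote them by $G_p(\theta)$ and $m_\theta$. The two
possibly non-zero eigenvalues of $A+B$ are $(1\pm R)/2$, where
$R:=(1-4pq\cos^2\theta)^{1/2}$. Therefore
\begin{equation}\label{F-1.6}
G_p(\theta)=h(p)-h\biggl({1+R\over2}\biggr),\qquad
G_p'(\theta)=2pq\sin2\theta\,{\artanh R\over R}\quad(0<\theta<\pi/2).
\end{equation}
So $G_p$ increases from $0$ to $h(p)$. Its derivative is positive on $(0,\pi/2)$ and extends
continuously to both endpoints with the value $0$.

For $0<\alpha<\theta<\pi/2$ and $\beta:=\theta-\alpha$ define
\begin{equation}\label{F-1.7}
x_\theta(\alpha):={p\sin2\alpha\over q\sin2\beta},\qquad
w_\theta(\alpha):={2pq\sin2\theta\over p\sin2\alpha+q\sin2\beta}.
\end{equation}

\begin{lemma}\label{L-1.2}
Let $0<\theta<\pi/2$.
\begin{itemize}
\item[\rm(1)] The function $x_\theta$ is an increasing bijection of $(0,\theta)$ onto
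$(0,\infty)$, and
$$
m_\theta(x)=p\sin^2\alpha+xq\sin^2\beta\qquad\mbox{for }x=x_\theta(\alpha).
$$
\item[\rm(2)] For all $A,B\in\bM_n^+$,
$$
F(A,B)-G_p(\theta)=\int_0^\theta
{m_{A,B}(x_\theta(\alpha))-m_\theta(x_\theta(\alpha))\over p\sin2\alpha}\,
w_\theta(\alpha)\,d\alpha.
$$
\item[\rm(3)] $\displaystyle G_p'(\theta)=\int_0^\theta w_\theta(\alpha)\,d\alpha<h(p)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1)\enspace With $x=x_\theta(\alpha)$ we have
\begin{equation}\label{F-1.8}
{1\over x}{dx\over d\alpha}=2\cot2\alpha+2\cot2\beta
={2\sin2\theta\over\sin2\alpha\sin2\beta}>0,
\end{equation}
which gives the first assertion. Take $u=(1,0)$ and $v=(\sin\theta,\cos\theta)$. The real
symmetric matrix $p\,uu^*-xq\,vv^*$ has negative determinant, so $P_x$ is the projection onto
a real unit vector $(\cos a,-\sin a)$. Hence
\begin{equation}\label{F-1.9}
m_\theta(x)=\min_{a\in\bR}\,\{p\sin^2a+xq\sin^2(\theta-a)\}.
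\end{equation}
The function in braces is a constant plus a sinusoid in $2a$. Its derivative
$p\sin2a-xq\sin2(\theta-a)$ changes sign from negative to positive at $a=\alpha$, so the
minimum is attained there.

(2)\enspace By \eqref{F-1.7} and \eqref{F-1.8},
\begin{equation}\label{F-1.10}
p\sin2\alpha\,{dx\over x(1+x)}=w_\theta(\alpha)\,d\alpha.
\end{equation}
Now substitute $x=x_\theta(\alpha)$ in \eqref{F-1.4}, for $(A,B)$ and for the rank one pair.

(3)\enspace Differentiating \eqref{F-1.9} at its non-degenerate minimum we find
$$
\partial_\theta m_\theta(x)=xq\sin2\beta=p\sin2\alpha\le\min\{p,qx\},
$$
with strict inequality for all but at most two values of $x$. This bound allows us to
differentiate \eqref{F-1.4} under the integral sign. The assertion follows from
\eqref{F-1.10} and \eqref{F-1.5}.
\end{proof}

\section{Entropy differences involving a unitary}

For a unitary $V\in\bM_n$ let $2\phi(V)$ be the length of the shortest closed arc of the unit
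circle that contains the spectrum of $V$. Note that
$\phi(V^*)=\phi(V\otimes I)=\phi(V)$. Define
\begin{equation}\label{F-2.1}
\Delta_p(\phi):=
\begin{cases}
\displaystyle\max_{0\le\theta\le\pi/2-\phi}\{G_p(\theta+\phi)-G_p(\theta)\}
&\mbox{if }0\le\phi<\pi/2,\\[2mm]
h(p)&\mbox{if }\phi\ge\pi/2.
\end{cases}
\end{equation}
The following is the main theorem of the paper.

\begin{thm}\label{T-2.1}
Let $V\in\bM_n$ be unitary and $0<p<1$. For all $A,B\in\bM_n^+$ with $\Tr A=p$ and
$\Tr B=1-p$,
$$
|S(A+VBV^*)-S(A+B)|\le\Delta_p(\phi(V)).
$$
Moreover, there are such $A,B$ of rank one for which
$S(A+VBV^*)-S(A+B)=\Delta_p(\phi(V))$.
\end{thm}

We need two lemmas. The first is a linearized form of the Mandelstam--Tamm bound \cite{MT} on
the change of a probability under a unitary evolution.

\begin{lemma}\label{L-2.2}
Let $\rho$ be a density matrix, $P$ a projection and $K$ a Hermitian matrix. If
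$0<\alpha\le\alpha'<\pi/2$ and $\|K\|\le\alpha'-\alpha$, then
$$
{\Tr e^{iK}\rho e^{-iK}P-\sin^2\alpha'\over\sin2\alpha'}
\le{\Tr\rho P-\sin^2\alpha\over\sin2\alpha}.
$$
\end{lemma}

\begin{proof}
Put $s:=\alpha'-\alpha$, $\rho_t:=e^{itK}\rho e^{-itK}$ and $y(t):=\Tr\rho_tP$. Then
$$
y'(t)=i\,\Tr\rho_t\bigl(PK(I-P)-(I-P)KP\bigr),
$$
so $|y'|\le2s\sqrt{y(1-y)}$ by the Cauchy--Schwarz inequality. The continuous function
$\arcsin\sqrt{y(t)}$ thus has derivative at most $s$ in modulus wherever $0<y(t)<1$. Hence
$y(1)\le g(y(0))$, where
$$
g(\sin^2\xi):=\sin^2\bigl(\min\{\xi+s,\pi/2\}\bigr),\qquad0\le\xi\le\pi/2.
$$
For $0<\xi<\pi/2-s$,
$$
g'(\sin^2\xi)={\sin(2\xi+2s)\over\sin2\xi}=\cos2s+\sin2s\cot2\xi
$$
is positive and non-increasing in $\xi$, and for larger $\xi$ the function $g$ is constant.
So $g$ is concave on $[0,1]$. Bounding $g$ by its tangent at $\sin^2\alpha$ gives the
assertion.
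\end{proof}

The second lemma provides the matching of points on the cut. Its hypothesis says that
$\theta$ is a critical point for the maximum in \eqref{F-2.1}.

\begin{lemma}\label{L-2.3}
Let $0<\theta<\theta'<\pi/2$ and assume that $G_p'(\theta)=G_p'(\theta')$. Then there is an
increasing $C^1$ bijection $\alpha\mapsto\alpha'$ of $(0,\theta)$ onto $(0,\theta')$ such that
\begin{equation}\label{F-2.2}
w_{\theta'}(\alpha')\,d\alpha'=w_\theta(\alpha)\,d\alpha,\qquad
\alpha'\ge\alpha,\qquad\theta'-\alpha'\ge\theta-\alpha.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{L-1.2}\,(3) the positive continuous functions $w_\theta$ on $(0,\theta)$ and
$w_{\theta'}$ on $(0,\theta')$ have the same integral. Hence
\begin{equation}\label{F-2.3}
\int_0^{\alpha'}w_{\theta'}(a)\,da=\int_0^\alpha w_\theta(a)\,da
\end{equation}
defines an increasing $C^1$ bijection with the first property. Expanding
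$\sin2(\theta-a)$ in \eqref{F-1.7} we get
$$
w_\theta(a)={2pq\over q\cos2a+k(\theta)\sin2a},\qquad
k(\theta):={p-q\cos2\theta\over\sin2\theta}.
$$
Suppose that $k(\theta')\le k(\theta)$. Then $w_{\theta'}\ge w_\theta$ on $(0,\theta)$, and
since $\theta'>\theta$ the integral of $w_{\theta'}$ would strictly exceed that of $w_\theta$.
Therefore $k(\theta')>k(\theta)$. It follows that $w_{\theta'}\le w_\theta$ on $(0,\theta)$,
and \eqref{F-2.3} gives $\alpha'\ge\alpha$.

Next put $\beta:=\theta-\alpha$ and $\beta':=\theta'-\alpha'$. Subtracting \eqref{F-2.3} from
the common total integral we have
$$
\int_0^{\beta'}w_{\theta'}(\theta'-b)\,db=\int_0^\beta w_\theta(\theta-b)\,db.
$$
The function $b\mapsto w_\theta(\theta-b)$ is $w_\theta$ with $p$ and $q$ interchanged. So
the same argument gives $\beta'\ge\beta$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{T-2.1}.}\enspace
Put $\phi:=\phi(V)$ and $\tilde B:=VBV^*$. Since $S(\tilde B)=S(B)$,
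\begin{equation}\label{F-2.4}
S(A+B)-S(A+\tilde B)=F(A,\tilde B)-F(A,B).
\end{equation}
The case $\phi=0$ is trivial. If $\phi\ge\pi/2$, the inequality follows from
$0\le F\le h(p)$. In this case $0$ lies in the convex hull of the spectrum of $V$, so
$\<u,Vu\>=0$ for some unit vector $u$. The pair $A=p\,uu^*$, $B=q\,uu^*$ then gives equality.

Assume now that $0<\phi<\pi/2$. After multiplying $V$ by a scalar we may write $V=e^{iK}$,
where $K$ is Hermitian, $\|K\|=\phi$, and both $\phi$ and $-\phi$ are eigenvalues of $K$. The
continuous function $G_p'(\theta+\phi)-G_p'(\theta)$ is positive at $\theta=0$ and negative
at $\theta=\pi/2-\phi$. Choose a zero $\theta\in(0,\pi/2-\phi)$ and set
$\theta':=\theta+\phi$.

Let $\alpha\in(0,\theta)$, let $\alpha'$ be given by Lemma \ref{L-2.3}, and put
$$
\beta:=\theta-\alpha,\qquad\beta':=\theta'-\alpha',\qquad
x:=x_\theta(\alpha),\qquad x':=x_{\theta'}(\alpha').
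$$
By \eqref{F-2.2} the numbers $s:=\alpha'-\alpha$ and $t:=\beta'-\beta$ are non-negative, and
$s+t=\phi$. Let $P$ be a projection attaining $m_{A,B}(x)$. As a trial projection for
$m_{A,\tilde B}(x')$ we take
$$
Q:=WPW^*,\qquad W:=e^{i(s/\phi)K}.
$$
The generators of $W^*=e^{-i(s/\phi)K}$ and $W^*V=e^{i(t/\phi)K}$ have norms $s$ and $t$.
Apply Lemma \ref{L-2.2} to $A/p$, $I-P$ and $W^*$, and then to $B/q$, $P$ and $W^*V$. This
gives
\begin{align}
{\Tr A(I-Q)-p\sin^2\alpha'\over p\sin2\alpha'}
&\le{\Tr A(I-P)-p\sin^2\alpha\over p\sin2\alpha},\label{F-2.5}\\
{\Tr\tilde BQ-q\sin^2\beta'\over q\sin2\beta'}
&\le{\Tr BP-q\sin^2\beta\over q\sin2\beta}.\label{F-2.6}
\end{align}
By \eqref{F-1.7},
$$
{1\over q\sin2\beta'}={x'\over p\sin2\alpha'},\qquad
{1\over q\sin2\beta}={x\over p\sin2\alpha}.
$$
Add \eqref{F-2.5} and \eqref{F-2.6}, and use \eqref{F-1.1} and Lemma \ref{L-1.2}\,(1). We
obtain
\begin{equation}\label{F-2.7}
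{m_{A,\tilde B}(x')-m_{\theta'}(x')\over p\sin2\alpha'}
\le{m_{A,B}(x)-m_\theta(x)\over p\sin2\alpha}.
\end{equation}
Now integrate \eqref{F-2.7} against
$w_{\theta'}(\alpha')\,d\alpha'=w_\theta(\alpha)\,d\alpha$. Both integrals converge
absolutely by \eqref{F-1.2}, and Lemma \ref{L-1.2}\,(2) yields
$$
F(A,\tilde B)-G_p(\theta')\le F(A,B)-G_p(\theta).
$$
Together with \eqref{F-2.4} this shows that
$$
S(A+B)-S(A+\tilde B)\le G_p(\theta+\phi)-G_p(\theta)\le\Delta_p(\phi).
$$
The same inequality for $(A,\tilde B,V^*)$ in place of $(A,B,V)$ bounds the opposite
difference.

It remains to exhibit a maximizing pair. Let $e_\pm$ be unit eigenvectors of $K$ for
$\pm\phi$, and put $u_\tau:=(e^{i\tau}e_++e^{-i\tau}e_-)/\sqrt2$ for $\tau\in\bR$. Then
$\<u_0,u_\tau\>=\cos\tau$ and $Vu_\tau=u_{\tau+\phi}$. Let $\theta$ attain the maximum in
\eqref{F-2.1}, and take
$$
A:=p\,u_0u_0^*,\qquad B:=q\,u_\tau u_\tau^*,\qquad\tau:=\pi/2-\theta-\phi.
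$$
We have $F(A,B)=G_p(\theta+\phi)$ and $F(A,\tilde B)=G_p(\theta)$. By \eqref{F-2.4} the
entropy increases by exactly $\Delta_p(\phi)$.\qed

\section{Commutator functions of Bravyi type}

In this section we pass to the limit of small $\phi$. Define
\begin{equation}\label{F-3.1}
\Lambda(p):=\max_{0<\theta<\pi/2}G_p'(\theta)
=\max_{t>0,\ \tanh t\ge|2p-1|}\ {t\over\cosh t}\sqrt{1-(2p-1)^2\coth^2t}.
\end{equation}
The second expression comes from \eqref{F-1.6} on substituting $R=\tanh t$. Note that
$\Lambda(p)=\Lambda(1-p)$.

\begin{thm}\label{T-3.1}
Let $0<p<1$. If $A,B\in\bM_n^+$ satisfy $\Tr A=p$, $\Tr B=1-p$ and $A+B>0$, then
$$
\|[B,\log(A+B)]\|_1\le\Lambda(p).
$$
For every $p$, equality holds for a pair of $2\times2$ matrices of rank one.
\end{thm}

\begin{proof}
For a Hermitian $K$ with $\|K\|\le1$ we have
\begin{equation}\label{F-3.2}
{d\over dt}\,S(A+e^{itK}Be^{-itK})\Big|_{t=0}=-\Tr\bigl(K\,i[B,\log(A+B)]\bigr).
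\end{equation}
Since $\phi(e^{itK})\le|t|$ and $\Delta_p(\phi)\le\phi\Lambda(p)$ for $\phi<\pi/2$, Theorem
\ref{T-2.1} bounds the modulus of \eqref{F-3.2} by $\Lambda(p)$. The matrix
$i[B,\log(A+B)]$ is Hermitian, so the maximum over $K$ is its trace norm.

For equality take $K=\mathrm{diag}(1,-1)$ and the vectors $u_\tau$ from the last proof. Let
$\theta$ attain the maximum in \eqref{F-3.1}, and put $A=p\,u_0u_0^*$ and
$B=q\,u_\tau u_\tau^*$ with $\tau=\pi/2-\theta$. Then $A+B>0$, and
$S(A+e^{itK}Be^{-itK})=h(p)-G_p(\theta-t)$ for small $|t|$. So \eqref{F-3.2} equals
$G_p'(\theta)=\Lambda(p)$.
\end{proof}

The conjectured bound of \cite{Br,AK} follows, with strict inequality.

\begin{cor}\label{C-3.2}
For every $0<p<1$ we have $\Lambda(p)<h(p)$, and $\Lambda(p)/h(p)\to1$ as $p\searrow0$.
Thus $c=1$ is the least constant such that $\|[B,\log(A+B)]\|_1\le c\,h(p)$ holds for all
$p$, $A$ and $B$.
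\end{cor}

\begin{proof}
The first assertion is Lemma \ref{L-1.2}\,(3). For the second, take $\theta=\pi/4$ in
\eqref{F-1.6}. Then $1-R^2=2pq$, so that
$$
\Lambda(p)\ge2pq\,\artanh R=pq\log{(1+R)^2\over2pq}\ge pq\log{1\over2pq}.
$$
The right-hand side is asymptotic to $h(p)$ as $p\searrow0$.
\end{proof}

\begin{remark}\label{R-3.3}\rm
The non-sharp bound $h(p)$ can also be derived in a few lines from the operator layer cake
formula of Cheng and Liu \cite{CL}, and we claim no priority for that bound. The content of
Theorem \ref{T-3.1} is the exact value for each $p$, for which the matching in Lemma
\ref{L-2.3} is needed. For example, $\Lambda(1/4)\approx0.538$ while $h(1/4)\approx0.562$. At
$p=1/2$ we get $\Lambda(1/2)=\max_{t>0}t/\cosh t\approx0.6627$, and
$2\Lambda(1/2)/\log2\approx1.912$ is the constant of \cite{CLVV}.
\end{remark}

\section{Entangling capacity of controlled unitaries}

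Let $U$ be a unitary on $\cH_1\otimes\cH_2$; all Hilbert spaces are finite-dimensional. Given
ancillas $\cK_1,\cK_2$ and a unit vector
$\psi\in(\cK_1\otimes\cH_1)\otimes(\cH_2\otimes\cK_2)$, let $E(\psi)$ be the entropy of the
reduced density matrix of $\psi$ on either of the two factors. The {\it entangling capacity}
of $U$ is
$$
\cC(U):=\sup_{\cK_1,\cK_2,\psi}\{E(U\psi)-E(\psi)\},
$$
where $U$ acts as the identity on the ancillas. By \cite{BHLS} this is the optimal rate of
entanglement generation from many uses of $U$.

We consider unitaries of the form
\begin{equation}\label{F-4.1}
U=P_0\otimes V_0+P_1\otimes V_1,
\end{equation}
where $P_0,P_1$ are non-zero projections on $\cH_1$ with $P_0+P_1=I$, and $V_0,V_1$ are
unitaries on $\cH_2$. Cohen and Yu \cite{CoY} proved that every bipartite unitary of operator
Schmidt rank two takes this form after multiplication by local unitaries and, if necessary,
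an exchange of the two parties. These operations do not change $\cC(U)$. So the next theorem
covers all such unitaries.

\begin{thm}\label{T-4.1}
Let $U$ be as in \eqref{F-4.1}, and put $\phi:=\phi(V_0^*V_1)$. If $\phi<\pi/2$, then
\begin{equation}\label{F-4.2}
\cC(U)=\max_{0\le\xi\le\pi/4-\phi/2}\bigl\{h(\sin^2(\xi+\phi/2))-h(\sin^2\xi)\bigr\},
\end{equation}
and if $\phi\ge\pi/2$, then $\cC(U)=\log2$. In both cases the supremum is attained without
ancillas.
\end{thm}

The proof uses the following comparison between different values of $p$.

\begin{lemma}\label{L-4.2}
For all $0<p<1$ and $\phi\ge0$ we have $\Delta_p(\phi)\le\Delta_{1/2}(\phi)$. For
$\phi<\pi/2$, the number $\Delta_{1/2}(\phi)$ is the right-hand side of \eqref{F-4.2}.
\end{lemma}

\begin{proof}
The case $\phi\ge\pi/2$ is the inequality $h(p)\le\log2$. Let $\phi<\pi/2$. Put
$r:=2\sqrt{pq}\le1$ and $\eta(\theta):=\arcsin(r\cos\theta)$. Then $R=\cos\eta$ in
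\eqref{F-1.6}, so
$$
G_p(\theta)=h(p)-\chi(\eta(\theta)),\qquad\chi(\eta):=h(\sin^2(\eta/2)),
$$
and $\chi$ is increasing on $[0,\pi/2]$. When $p=1/2$ we have $\eta(\theta)=\pi/2-\theta$.
Hence $\Delta_{1/2}(\phi)$ is the largest increment of $\chi$ over a subinterval of
$[0,\pi/2]$ of length $\phi$, which is the right-hand side of \eqref{F-4.2}. For general $p$,
$$
0\le-\eta'(\theta)={r\sin\theta\over\sqrt{1-r^2\cos^2\theta}}\le1.
$$
So $G_p(\theta+\phi)-G_p(\theta)$ is an increment of $\chi$ over a subinterval of length at
most $\phi$, and it does not exceed $\Delta_{1/2}(\phi)$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{T-4.1}.}\enspace
Multiplying $U$ on the left by $I\otimes V_0^*$, we may assume that $V_0=I$; write $V$ for
the new $V_1$. Given $\psi$, let $A$ and $B$ be the partial traces over $\cK_1\otimes\cH_1$
of $(P_0\psi)(P_0\psi)^*$ and $(P_1\psi)(P_1\psi)^*$. Since $P_0P_1=0$, the cross terms
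vanish under this partial trace. Therefore
$$
E(U\psi)-E(\psi)=S\bigl(A+(V\otimes I)B(V\otimes I)^*\bigr)-S(A+B).
$$
If $A=0$ or $B=0$, this is zero. Otherwise put $p:=\Tr A$. Since $\phi(V\otimes I)=\phi$,
Theorem \ref{T-2.1} and Lemma \ref{L-4.2} bound the difference by $\Delta_{1/2}(\phi)$,
whatever the ancillas are.

Conversely, Theorem \ref{T-2.1} with $p=1/2$ gives unit vectors $u,v\in\cH_2$ such that
$A=uu^*/2$ and $B=vv^*/2$ attain $\Delta_{1/2}(\phi)$. Choose unit vectors $a_0,a_1$ in the
ranges of $P_0,P_1$. Then $\psi:=(a_0\otimes u+a_1\otimes v)/\sqrt2$ satisfies
$E(U\psi)-E(\psi)=\Delta_{1/2}(\phi)$.\qed

\begin{example}\label{E-4.3}\rm
Every two-qubit controlled gate is locally equivalent to
$\mathrm{diag}(1,1,1,e^{i\omega})$ for some $0\le\omega\le\pi$. Here $\phi=\omega/2$, and the
capacity is
$$
\max_{0\le\xi\le(\pi-\omega)/4}\bigl\{h(\sin^2(\xi+\omega/4))-h(\sin^2\xi)\bigr\}.
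$$
For $\omega=\pi/2$ this is about $0.69$ ebits, whereas the choice $\xi=0$, which corresponds
to a product input, gives about $0.60$ ebits. Thus initial entanglement raises the yield, but
ancillas of any size give no further gain. The latter fact was observed numerically for small
ancillas in \cite{LHL}.
\end{example}

\section{Further discussion}

Finally we consider an arbitrary interaction. Let $\Gamma(d)$ be the supremum of
$$
{d\over dt}\,E(e^{-itH}\psi)\Big|_{t=0}
$$
over all $\cH_1$, all Hermitian $H$ on $\cH_1\otimes\bC^d$ with $\|H\|\le1$, all ancillas and
all $\psi$. The small incremental entangling theorem \cite{VMV} says that
$\Gamma(d)=O(\log d)$. The reduction to the mixing rate used below is Bravyi's \cite{Br};
with the bound of \cite{Au} it gives $\Gamma(d)\le4\log d+2$.

\begin{thm}\label{T-5.1}
For every $d\ge2$,
$$
\log(d^2-1)\le\Gamma(d)\le d^2\Lambda(d^{-2})<2\log d+1.
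$$
\end{thm}

\begin{proof}
Let $\rho$ be the reduced density matrix of $\psi$ on $\cK_1\otimes\cH_1\otimes\bC^d$, and
let $\rho_1(t)$ be that of $e^{-itH}\psi$ on $\cK_1\otimes\cH_1$. The eigenvalues of
$\rho_1(t)$ can be chosen real-analytic in $t$. Being non-negative, those that vanish at
$t=0$ are $O(t^2)$, and they do not contribute to the derivative of the entropy. Put
$\sigma:=\rho_1(0)\otimes I/d$, whose support contains that of $\rho$. With the logarithm
taken on this support,
$$
{d\over dt}\,S(\rho_1(t))\Big|_{t=0}=i\,\Tr H[\rho,\log\sigma]\le\|[\rho,\log\sigma]\|_1.
$$
Let $W_0=I,W_1,\dots,W_{d^2-1}$ be the Weyl unitaries on $\bC^d$. Then
$\sigma=d^{-2}\sum_jW_j\rho W_j^*$, so $B:=d^{-2}\rho$ and $A:=\sigma-B$ are positive
semidefinite. Theorem \ref{T-3.1}, applied on the support of $\sigma$, gives
$$
\|[\rho,\log\sigma]\|_1\le d^2\Lambda(d^{-2})<d^2h(d^{-2})<2\log d+1.
$$

For the lower bound take $\cH_1=\bC^{d^2}$ with orthonormal basis $e_0,\dots,e_{d^2-1}$, and
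a maximally entangled unit vector $\Omega\in\bC^d\otimes\cK_2$, where $\cK_2=\bC^d$. Put
$$
f:={1\over\sqrt{d^2-1}}\sum_{j\ge1}e_j,\qquad C:=\sum_je_je_j^*\otimes W_j,\qquad
H:=C\bigl(i(fe_0^*-e_0f^*)\otimes I\bigr)C^*.
$$
Then $\|H\|=1$, and
$\psi_t:=e^{-itH}(e_0\otimes\Omega)=C((\cos t\,e_0+\sin t\,f)\otimes\Omega)$. The vectors
$W_j\Omega$ are orthonormal, so
$$
E(\psi_t)=h(\sin^2t)+\sin^2t\,\log(d^2-1).
$$
The derivative at $t=\pi/4$ is $\log(d^2-1)$.
\end{proof}

\section*{Concluding remarks}

Theorems \ref{T-2.1}, \ref{T-3.1} and \ref{T-4.1} are exact, but Theorem \ref{T-5.1} is not.
It shows that $\Gamma(d)/\log d\to2$ and leaves the additive constant open. For $d=2$,
optimizing $t$ in the last proof gives $2.02<\Gamma(2)<2.16$. A possible source of the gap is that the
reduction uses only one of the $d^2$ matrices $W_j\rho W_j^*$ at a time.

For the same reason we do not obtain the capacity of two-qubit gates of Schmidt rank four,
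such as the partial swap. The proof of Theorem \ref{T-2.1} rests on the freedom to share the
rotation $V$ between two summands in any ratio $s:t$. We do not know an analogue of Lemma
\ref{L-2.3} for three or more summands.

\end{document}
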